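\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title[Euler characteristics of universal moduli of bundles]{Flags, graph sums, and the Euler characteristic of the compactified universal moduli space of vector bundles}
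\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the topological Euler characteristic of Pandharipande's compactification of the universal moduli space of semistable vector bundles, in every genus, rank and degree. Previous formulas were confined to rank one. The answer is a finite sum over graphs, their automorphisms, and cyclic covers of the line. The main step is a count of the polystable sheaves of any multirank on a reducible nodal curve over a finite field. The stack of all torsion-free sheaves on such a curve has infinite mass, so the usual Harder--Narasimhan recursion does not apply. We replace it by a convergent alternating sum over a restricted class of flags. The count also gives the trace of every automorphism of a stable curve on the weight-graded Euler characteristic of its moduli space of sheaves.
\end{abstract}

\maketitle

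\section{Introduction}

Fix integers $g\ge 2$, $r\ge 1$ and $d$. Given a stable complex curve $C$ of genus $g$, consider the torsion-free sheaves on $C$ which have rank $r$ on every component, have Euler characteristic $d+r(1-g)$, and are semistable with respect to $\omega_C$. Their S-equivalence classes form a projective moduli space $U_C(r,d)$, constructed by Seshadri \cite{Ses}. Pandharipande \cite{Pan} assembled these spaces into a projective variety with a morphism
\[ \Ubar_g(r,d)\longrightarrow \Mbar_g . \]
The fibre over $[C]$ is the image of $U_C(r,d)/\Aut(C)$ under a bijective morphism. This variety compactifies the moduli space of smooth curves equipped with a semistable bundle, and for $r=1$ it is Caporaso's compactified universal Jacobian \cite{Cap}. The topology of the rank one spaces has recently been studied in detail \cite{Woo,PPSW,Fav}. For $r\ge2$, as far as we know, there has been no formula even for the Euler characteristic. Our main theorem gives one, with no coprimality assumption on $r$ and $d$.

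We need some notation for graphs. A graph $G$ is finite and may have loops and multiple edges. Its automorphisms act on vertices and half-edges, so reversing a loop is a nontrivial automorphism. Once $\tau\in\Aut(G)$ is chosen, the letters $v$, $e$, $y$ denote $\tau$-\emph{orbits} of vertices, edges and half-edges, and $m_v$, $m_e$, $m_y$ denote their sizes. Individual vertices are denoted by $w$. An edge orbit $e$ consists either of two half-edge orbits of size $m_e$, or of one half-edge orbit of size $2m_e$. In the second case we call $e$ \emph{flipped}.

\begin{thm}\label{thm:main}
For all $g\ge2$, $r\ge1$ and $d\in\Z$,
\[ \chi\big(\Ubar_g(r,d)\big)=\sum_{G}\frac1{|\Aut(G)|}\sum_{\tau\in\Aut(G)}\ \sum_{b=(b_v)} u_{r,d}(G,\tau,b)\prod_v K(b_v). \]
Here $G$ runs over the isomorphism classes of connected graphs, and $b$ over the branch data of total genus $g$ on $(G,\tau)$. Branch data and the rational numbers $K(b_v)$ are defined in \S\ref{sec:K}. The integers $u_{r,d}(G,\tau,b)$ are defined by \eqref{eq:u} in \S\ref{sec:sheaves}.
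\end{thm}

The sum has finitely many terms. Each integer $u_{r,d}(G,\tau,b)$ is obtained by summing finitely many geometric series and evaluating the resulting polynomial at $1$.

\subsection{The coefficients $K(b_v)$}\label{sec:K}
Let $v$ be a vertex orbit and let $w\in v$. The return map $\tau^{m_v}$ permutes the half-edges at $w$. Let $\lambda$ be its cycle type, so that $|\lambda|$ is the valence of $w$. Consider a pair $b_v=(n,\nu)$, where $n\ge1$ and $\nu$ is a possibly empty partition whose parts are proper divisors of $n$. List the parts of $\lambda$, followed by those of $\nu$, as $\kappa_1,\dots,\kappa_\ell$. Let $\Epi(b_v)$ be the number of tuples $(z_1,\dots,z_\ell)$ in $\Z/n$ which generate $\Z/n$, have sum zero, and satisfy $\gcd(z_i,n)=\kappa_i$. Define $h_v$ by
\[ 2-2h_v=n(2-\ell)+\kappa_1+\dots+\kappa_\ell . \]

\begin{defn}
The pair $b_v$ is a \textbf{branch datum} at $v$ if $\Epi(b_v)>0$ and $2h_v-2+|\lambda|>0$. A collection $b=(b_v)$ of branch data has \textbf{total genus} $\dim H_1(G;\Q)+\sum_v m_vh_v$.
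\end{defn}

The inequality $2h_v-2+|\lambda|>0$ reads $n(\ell-2)>|\nu|$, so it forces $\ell\ge3$. Write $|\Aut\nu|$ for the product of the factorials of the multiplicities of the parts of $\nu$. We set
\begin{equation}\label{eq:K}
K(b_v):=\frac{(-1)^{\ell-3}(\ell-3)!\,\prod_i\lambda_i}{n\,|\Aut\nu|}\,\Epi(b_v),
\qquad
\Delta_v(T):=\frac{(1-T)^2(1-T^n)^{\ell-2}}{\prod_{i=1}^\ell(1-T^{\kappa_i})}.
\end{equation}
A branch datum describes an automorphism of order $n$, with quotient $\mathbb P^1$, of a pointed curve of genus $h_v$. We will see that $K(b_v)$ is the orbifold Euler characteristic of the space of these automorphisms, and that $\Delta_v$ is their characteristic polynomial on $H^1$.

Such counts of cyclic covers go back to Harer--Zagier \cite{HZ}, and to Gorsky \cite{Gor} when the marked points are permuted. Graph sums for the Euler characteristic of $\Mbar_{g,n}$ itself were given by Getzler--Kapranov \cite{GK}, Bini--Harer \cite{BH} and Kannan--Song \cite{KS}. As in \cite{KS}, our graphs carry no genus labels, and a vertex orbit enters through the cycle type of its return map.

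The terms of Theorem \ref{thm:main} with $\tau=1$ and every $n=1$ add up to the integral of $\chi(U_C(r,d))$ against the orbifold Euler characteristic of $\Mbar_g$. For fine compactified Jacobians this integral was evaluated by Wood \cite{Woo}. In that case the fibre contributes the number of spanning trees of $G$. Pandharipande--Petersen--Schmitt--Wood \cite{PPSW} and Fava \cite{Fav} study the Hodge-theoretic refinement, again in rank one. All of these works stratify the fibres by torsors under generalized Jacobians. There is no such stratification in higher rank, and most of our work goes into the fibres.

\subsection{Sheaves on nodal curves}\label{sec:sheaves}
A \emph{decorated graph} is a tuple $\sG=(G,\tau,\phi,P,q)$. Here $\tau\in\Aut(G)$, and each vertex orbit $v$ carries a number $\phi_v\in\Q$ and a polynomial $P_v(T)$ of even degree $2h_v$ with $P_v(0)=1$. We may regard $q$ and the coefficients of the $P_v$ as indeterminates. Put $q_v=q^{m_v}$, $q_e=q^{m_e}$ and $q_y=q^{m_y}$.

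A projective nodal curve $C$ over $\F_q$, together with a choice of $\phi$, gives a decorated graph. We take $G$ to be the dual graph over $\overline\F_q$ and $\tau$ to be the action of Frobenius. The normalization of $C$ is a disjoint union of geometrically connected curves $X_v$ over $\F_{q_v}$, and $P_v$ is the numerator of the zeta function of $X_v$. If a coherent sheaf $F$ has rank $r_w$ on the geometric component $w$, we set
\[ \deg F:=\chi(F)-\sum_w\phi_wr_w, \]
where $\phi_w=\phi_v$ for $w\in v$. From now on, degree always has this meaning. We call $F$ \emph{semistable} if $\deg F=0$ and every subsheaf has degree at most $0$. Semistable sheaves are torsion-free. They form an abelian category of finite length, in which the subobjects are the subsheaves of degree $0$. Its simple objects are the \emph{stable} sheaves, and their direct sums are the \emph{polystable} sheaves. The points of $U_C(r,d)$ are the polystable sheaves of multirank $(r,\dots,r)$ for the choice
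\begin{equation}\label{eq:phi}
\phi_w=\frac{d+r(1-g)}{r(2g-2)}\,\big(2h_w-2+\operatorname{val}(w)\big).
\end{equation}

\begin{defn}\label{def:type}
A \textbf{flag type} of length $k\ge1$ consists of integers $r_{iv}\ge0$, $a_{iv}$ and $c_{ie}\ge0$, for $1\le i\le k$. We require that for each $i$ some $r_{iv}$ is nonzero, and that $a_{iv}=0$ whenever $r_{iv}=0$. Put $\delta_{iv}=\sum_{j\le i}(a_{jv}-\phi_vr_{jv})$. The type is \textbf{positive} if
\begin{enumerate}
\item[(A)] $\delta_{iv}\ge0$ for all $i$ and $v$;
\item[(B)] $\sum_v m_v\delta_{iv}\ge\sum_{j\le i}\sum_e m_ec_{je}$ for all $i$, with equality for $i=k$.
\end{enumerate}
\end{defn}

A flag type has a weight at each vertex orbit and at each edge orbit. Set $\beta_v(0)=1$ and, for $s\ge1$,
\[ \beta_v(s)=\frac{P_v(1)}{q_v-1}\prod_{j=1}^{s-1}\frac{P_v(q_v^j)}{(1-q_v^j)(1-q_v^{j+1})}. \]
The weight at $v$ is
\begin{equation}\label{eq:W}
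W_v=\prod_i\beta_v(r_{iv})\prod_{i<j}q_v^{(h_v-1)r_{iv}r_{jv}+r_{iv}a_{jv}-r_{jv}a_{iv}}.
\end{equation}
For an edge orbit $e$, let $y$ run over its one or two half-edge orbits. Put $f_y=m_y/m_e$, and put $r_{iy}=r_{iv}$ if $y$ is attached to $v$. Write $c_i=c_{ie}$ and $N_i=\sum_yf_yr_{iy}$. The weight at $e$ is
\begin{equation}\label{eq:L}
L_e=\sum_{(s_{iy})}\ \prod_y\Big(\prod_i(-1)^{s_{iy}}q_y^{\binom{s_{iy}}2}\qb{r_{iy}}{s_{iy}}{q_y}\prod_{i<j}q_y^{s_{iy}r_{jy}}\Big)\prod_i\qb{N_i-s_i}{c_i-s_i}{q_e}\prod_{i<j}q_e^{(c_i-s_i)(N_j-c_j)} .
\end{equation}
In this sum $0\le s_{iy}\le r_{iy}$ and $s_i=\sum_yf_ys_{iy}$. The Gaussian binomial coefficients are zero outside their usual range.

Take one variable $x_w$ for each vertex of $G$, write $x^{\br}=\prod_wx_w^{r_w}$, and define
\begin{equation}\label{eq:Omega}
\Omega_\sG:=1+\sum_{\text{positive types}}(-1)^k\,\prod_vW_v\,\prod_eL_e\cdot x^{\br},
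\qquad r_w=\sum_i r_{iv}\ \text{ for }w\in v.
\end{equation}
By Lemma \ref{lem:rational} below, each coefficient is a polynomial in the coefficients of the $P_v$ and a rational function of $q$.

For $j\ge1$ let $\sG^{(j)}=(G,\tau^j,\phi,P^{(j)},q^j)$. On each $\tau^j$-orbit contained in $v$, the polynomial $P^{(j)}$ is obtained from $P_v$ by raising its inverse roots to the power $j/\gcd(j,m_v)$. If $\sG$ comes from $C$, then $\sG^{(j)}$ comes from $C\otimes\F_{q^j}$. Let $\psi_j$ be the substitution $x_w\mapsto x_wx_{\tau w}\cdots x_{\tau^{j-1}w}$, and let $\mu$ be the M\"obius function. We define $U_\sG(\br)$ by
\begin{equation}\label{eq:product}
\sum_{\br}U_\sG(\br)\,x^{\br}:=\prod_{j\ge1}\psi_j\big(\Omega_{\sG^{(j)}}\big)^{-\gamma_j},
\qquad \gamma_j:=\frac1j\sum_{i\mid j}\mu(j/i)(q^i-1).
\end{equation}

\begin{thm}\label{thm:count}
Let $C$ be a projective nodal curve over $\F_q$, let $\phi$ be arbitrary, and let $\sG$ be the associated decorated graph. Then $U_\sG(\br)$ is the number of isomorphism classes of polystable sheaves of multirank $\br$ on $C\otimes\overline\F_q$ which are fixed by Frobenius.
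\end{thm}

Now let $\sigma$ be an automorphism of a stable complex curve $C$, inducing $\tau$ on the dual graph $G$. Let $X_w$ be the normalization of the component $w$, and let $t$ be a variable. We decorate $(G,\tau)$ by \eqref{eq:phi} and by
\[ q=t^2,\qquad P_v(T)=\det\big(1-t^{m_v}T\sigma^{m_v}\mid H^1(X_w;\Q)\big)\quad(w\in v). \]

\begin{thm}\label{thm:trace}
For this decorated graph $\sG$,
\[ \sum_{i,j}(-1)^i\,t^j\,\Tr\big(\sigma\mid\operatorname{gr}^W_jH^i(U_C(r,d);\Q)\big)=U_\sG(r,\dots,r). \]
\end{thm}

We can now define the remaining term of Theorem \ref{thm:main}. Given branch data $b$ on $(G,\tau)$, form $\sG$ using \eqref{eq:phi}, $q=t^2$ and $P_v(T)=\Delta_v(t^{m_v}T)$. This decorated graph comes from a pair $(C,\sigma)$, as we show in \S\ref{sec:sum}. Hence $U_\sG(r,\dots,r)\in\Z[t]$, and we set
\begin{equation}\label{eq:u}
u_{r,d}(G,\tau,b):=U_\sG(r,\dots,r)\big|_{t=1}.
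\end{equation}
Table \ref{tab} lists the terms of Theorem \ref{thm:main} for one boundary stratum. Taking $\sigma=1$ in Theorem \ref{thm:trace} gives the following.

\begin{cor}
For all $r$ and $d$, the virtual Poincar\'e polynomial of $U_C(r,d)$ depends only on the dual graph of $C$ and the geometric genera of its components.
\end{cor}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\tau$&$\lambda$&$n$&$\nu$&$K$&$u_{2,1}$\\ \hline
identity&$(1,1)$&$2$&$(1,1)$&$-1/4$&$20$\\
identity&$(1,1)$&$3$&$(1)$&$2/3$&$12$\\
identity&$(1,1)$&$4$&$(2)$&$1/2$&$6$\\ \hline
reversal&$(2)$&$2$&$(1,1,1,1)$&$1/12$&$84$\\
reversal&$(2)$&$4$&$(1,1)$&$1/2$&$30$\\
reversal&$(2)$&$6$&$(3,1)$&$2/3$&$12$\\ \hline
\end{tabular}
\smallskip
\caption{The terms for $g=2$ in which $G$ is a single loop. The part of $\Ubar_2(2,1)$ lying over irreducible curves with one node has Euler characteristic $36/2=18$.}
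\label{tab}
\end{table}

For smooth curves, semistable bundles were counted by Harder--Narasimhan \cite{HN} and Desale--Ramanan \cite{DR}. Their recursion was solved by Zagier \cite{Zag} and Laumon--Rapoport \cite{LR}, and Mozgovoy \cite{Moz} counted stable bundles in non-coprime degree. Calculations in rank two on particular nodal curves appear in \cite{BDS,HLY,Das}. Theorem \ref{thm:main} requires all stable curves and all of their automorphisms. The chief obstacle comes from reducible curves, on which sheaves of fixed multirank and Euler characteristic have unbounded multidegree. Without condition (A), even the terms of length one in \eqref{eq:Omega} would have an infinite sum. In the next section we show that (A) makes the sum converge while preserving the cancellation of unstable sheaves.

\section{Flags and M\"obius inversion}

In this section $C$ is a projective nodal curve over $\F_q$, with normalization $\pi:X=\bigsqcup_vX_v\to C$. Its singular closed points correspond to the orbits $e$ and have residue fields $\F_{q_e}$. Their preimages in $X$ correspond to the orbits $y$ and have residue fields $\F_{q_y}$. The \emph{mass} of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes.

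\subsection{Flagged sheaves and their mass}
We begin with the standard description of torsion-free sheaves by linear algebra on the normalization; compare \cite{Ses,Bho,HJ}. For a torsion-free sheaf $F$, let $E=\pi^*F/\text{torsion}$. Then $F\subset\pi_*E$, with equality away from the nodes, and $F$ generates $E$. The maximal ideal $\mathfrak m_e$ of a node is the Jacobson radical of $(\pi_*\mathcal O_X)_e$. Hence $\mathfrak m_e(\pi_*E)_e=\mathfrak m_eF_e\subset F_e$, so $F_e$ is determined by its image
\[ M_e\subset V_e:=\bigoplus_{y\subset e}E|_y . \]
This image is an $\F_{q_e}$-subspace which generates $V_e$ as a module over $B_e=\prod_{y\subset e}\F_{q_y}$. Conversely, a vector bundle $E$ on $X$ and generating subspaces $M_e$ define a torsion-free sheaf. These constructions are inverse equivalences of groupoids.

A subsheaf $F'\subset F$ is \emph{saturated} if $F/F'$ is torsion-free. Saturated subsheaves of $F$ and subbundles of $E$ are both determined by their generic fibres. They therefore correspond bijectively. Writing $E(F')$ for the subbundle attached to $F'$, we have $F'=F\cap\pi_*E(F')$.

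A \emph{flag} in $F$ is a chain $0=F_0\subsetneq\dots\subsetneq F_k=F$ of saturated subsheaves. It induces filtrations of each $E_v=E|_{X_v}$, of each $V_e$, and of each $M_e$. Its \emph{type} is defined as follows. The bundle $\operatorname{gr}_iE_v$ has rank $r_{iv}$ and Euler characteristic $a_{iv}$ over $\F_{q_v}$. The subspace $\operatorname{gr}_iM_e\subset\operatorname{gr}_iV_e$ has codimension $c_{ie}$ over $\F_{q_e}$. Then
\begin{equation}\label{eq:degrees}
\deg\pi_*E(F_i)_v=m_v\delta_{iv},\qquad
\deg F_i=\sum_vm_v\delta_{iv}-\sum_{j\le i}\sum_em_ec_{je}.
\end{equation}

\begin{lem}\label{lem:mass}
The groupoid of torsion-free sheaves with a flag of a given type has mass $\prod_vW_v\prod_eL_e$.
\end{lem}

\begin{proof}
Siegel's formula \cite{HN,DR}, combined with the functional equation of the zeta function, says that the bundles on $X_v$ of rank $s\ge1$ and any fixed Euler characteristic have mass $\beta_v(s)$. The groupoid of extensions of a bundle $E''$ by a bundle $E'$ has mass
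\[ |\operatorname{Ext}^1(E'',E')|\,/\,|\operatorname{Hom}(E'',E')|=q_v^{(h_v-1)r'r''+r'a''-r''a'} \]
by Riemann--Roch, where $r',r''$ are the ranks and $a',a''$ the Euler characteristics. By induction on $k$, the filtered bundles on $X_v$ of the given type have mass $W_v$.

It remains to show that there are $L_e$ choices for $M_e$. In a filtered $\F_Q$-vector space with graded pieces of dimensions $n_i$, the number of subspaces with graded codimensions $c_i$ is
\begin{equation}\label{eq:schubert}
\prod_i\qb{n_i}{c_i}{Q}\prod_{i<j}Q^{c_i(n_j-c_j)}.
\end{equation}
Indeed, one chooses the graded pieces of the subspace and then lifts them in order.

We impose the condition $B_eM_e=V_e$ by M\"obius inversion in the lattice of $B_e$-submodules $V'=\bigoplus_yV'_y$ of $V_e$. Suppose $V'_y\subset E|_y$ has graded codimensions $s_{iy}$ and total codimension $s_y=\sum_is_{iy}$. The M\"obius function of $V'\subset V_e$ is $\prod_y(-1)^{s_y}q_y^{\binom{s_y}2}$. Multiply it by the number of such $V'$, given by \eqref{eq:schubert}, and use
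\[ \binom{s_y}2=\sum_i\binom{s_{iy}}2+\sum_{i<j}s_{iy}s_{jy}. \]
The result is the product over $y$ in \eqref{eq:L}. Over $\F_{q_e}$, the graded pieces of $V'$ have dimensions $N_i-s_i$, and $M_e\subset V'$ must have graded codimensions $c_i-s_i$. So \eqref{eq:schubert} gives the remaining factors.
\end{proof}

\begin{lem}\label{lem:rational}
Each coefficient of $\Omega_\sG$ is a finite sum of products of geometric series, and it converges absolutely for $q>1$. It is a polynomial in the coefficients of the $P_v$ over the ring $\Q[q^{\pm1},(q^j-1)^{-1}:j\ge1]$. Each $U_\sG(\br)$ is also such a polynomial.
\end{lem}

\begin{proof}
Fix $\br$. There are finitely many choices of $k$ and $(r_{iv})$, and finitely many $(c_{ie})$ for which every $L_e$ is nonzero. Fix these, and put $c=\sum_{i,e}m_ec_{ie}$. By (A) and the equality in (B), there are finitely many choices for $(\delta_{kv})_v$. Fix one.

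Given $v$, let $i_1<\dots<i_s$ be the indices with $r_{iv}>0$. The remaining variables at $v$ are $\delta_{i_1v},\dots,\delta_{i_{s-1}v}$. Each runs over the nonnegative elements of a coset of $\Z$ in $\Q$. Increasing $\delta_{i_jv}$ by one increases $a_{i_jv}$ by one and decreases $a_{i_{j+1}v}$ by one. By \eqref{eq:W}, this multiplies $W_v$ by
\[ q_v^{-(r_{i_jv}+r_{i_{j+1}v})}. \]
For $i<k$, the $i$th inequality in (B) holds as soon as some $\delta_{iv}$ is at least $c$. Split the range of each variable into its finitely many values below $c$ and the tail of values at least $c$. On each product of these pieces, (B) holds everywhere or nowhere, and the sum is a product of geometric series. The last assertion follows from \eqref{eq:product}, because the coefficients of $P^{(j)}$ are polynomials in those of $P$.
\end{proof}

\subsection{Cancellation of unstable sheaves}

\begin{defn}
A saturated subsheaf $F'\subset F$ is \textbf{positive} if $\deg F'\ge0$ and $\deg\pi_*E(F')_v\ge0$ for every $v$. For a nonzero torsion-free sheaf $F$ of degree $0$, let
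\[ \epsilon(F):=\sum_{k\ge1}(-1)^k\,\#\{\text{flags of length $k$ in $F$ with $F_1,\dots,F_k$ positive}\}. \]
We also set $\epsilon(0)=1$.
\end{defn}

A bundle on a smooth curve over a finite field has only finitely many subbundles with Euler characteristic above a given bound. So $F$ has finitely many positive subsheaves. By \eqref{eq:degrees}, the flags counted by $\epsilon$ are exactly those of positive type. Lemmas \ref{lem:mass} and \ref{lem:rational} therefore give
\begin{equation}\label{eq:eps}
\Omega_\sG=\sum_{\deg F=0}\frac{\epsilon(F)}{|\Aut F|}\,x^{\br(F)},
\end{equation}
where $\br(F)$ is the multirank. Absolute convergence justifies the rearrangement.

\begin{lem}\label{lem:join}
Let $A\subset F$ be a subsheaf all of whose quotients have degree at least $0$. Let $F'\subset F$ be positive, possibly zero, and let $F''$ be the saturation of $F'+A$. Then $F''$ is positive, and
\[ \deg F''\ge\deg F'+\deg A-\deg(A\cap F'). \]
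\end{lem}

\begin{proof}
Sheaves of finite length have nonnegative degree. The sheaf $F''/F'$ contains $A/(A\cap F')$ with finite colength. This proves the inequality, and shows that $\deg F''\ge0$. For each $v$, the map
\[ A\longrightarrow\pi_*\big(E(F'')_v/E(F')_v\big) \]
is generically surjective. Its target thus contains a quotient of $A$ with finite colength, and so has nonnegative degree. Hence $\deg\pi_*E(F'')_v\ge\deg\pi_*E(F')_v\ge0$.
\end{proof}

\begin{prop}\label{prop:cancel}
Let $F$ be torsion-free of degree $0$. If $F$ is not polystable, then $\epsilon(F)=0$. If $F=\bigoplus_SS^{\oplus n_S}$, with the $S$ stable and pairwise non-isomorphic, then
\[ \epsilon(F)=\prod_S(-1)^{n_S}|\End S|^{\binom{n_S}2}. \]
\end{prop}

\begin{proof}
The subsheaves of $F$ of maximal degree are saturated. They are closed under intersection, since
\[ \deg(A+A')+\deg(A\cap A')=\deg A+\deg A'. \]
So there is a smallest one, say $F^+$. Every proper subsheaf of $F^+$ has degree less than $\deg F^+$. In particular, Lemma \ref{lem:join} applies with $A=F^+$.

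Suppose that $F$ is not semistable, so that $\deg F^+>0$. If $F$ is not positive as a subsheaf of itself, there are no flags to count. Otherwise $\epsilon(F)$ is the reduced Euler characteristic of the finite poset $\mathcal P$ of positive subsheaves other than $0$ and $F$. By Lemma \ref{lem:join} with $F'=0$, we have $F^+\in\mathcal P$. For $F'\in\mathcal P$, let $J(F')$ be the saturation of $F'+F^+$, which is positive. If $F^+\subset F'$, then $J(F')=F'$. If not, Lemma \ref{lem:join} gives $\deg J(F')>0$. In both cases $J(F')\ne F$. Thus $J$ is an order-preserving map $\mathcal P\to\mathcal P$ with
\[ F'\subset J(F')\supset F^+ . \]
Comparable maps of posets are homotopic \cite[\S1]{Qui}. Hence $\mathcal P$ is contractible and $\epsilon(F)=0$.

Suppose that $F$ is semistable. Every positive subsheaf then has degree $0$. Conversely, a subsheaf of degree $0$ is saturated and all its quotients have nonnegative degree, so it is positive by Lemma \ref{lem:join}. By Philip Hall's chain formula, $\epsilon(F)$ is the M\"obius number of the lattice of subobjects of $F$ in the category of semistable sheaves. This number vanishes unless $F$ is a join of atoms, that is, unless $F$ is polystable. For polystable $F$, the lattice is the product of the lattices of subspaces of $(\End S)^{n_S}$ over the finite fields $\End S$. This gives the stated value.
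\end{proof}

\subsection{The product formula}
We pass from M\"obius numbers to a count of stable objects as Reineke \cite{Rei} and Mozgovoy--Reineke \cite{MR} do for quivers.

\begin{proof}[Proof of Theorem \ref{thm:count}]
We first compare stable sheaves on $C$ and on $\overline C=C\otimes\overline\F_q$. Semistability is preserved by this base change, because the subsheaf $F^+$ is unique and therefore descends. Let $S$ be stable on $C$, with $\End S=\F_{q^f}$. The socle of its base change $\overline S$ descends, so $\overline S$ is polystable. We have $\End\overline S=\overline\F_q^{\,f}$, and Frobenius permutes the primitive idempotents cyclically. So $\overline S$ is the direct sum of a Frobenius orbit of $f$ distinct stable sheaves.

Every stable sheaf $T$ on $\overline C$ occurs in this way. Indeed, $T$ is defined over a finite extension. Its pushforward from there to $C$ is semistable, and $T$ is a summand of the base change of one of the Jordan--H\"older factors $S$. This $S$ is unique, since $\operatorname{Hom}$ commutes with base change. Thus stable sheaves on $C$ correspond to Frobenius orbits of stable sheaves on $\overline C$. Put
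\[ A_m=\sum_{T}\psi_m\big(x^{\br(T)}\big)=\sum_{S\,:\,f_S\mid m}f_S\,x^{(m/f_S)\br(S)} . \]
Here $T$ runs over the stable sheaves on $\overline C$ fixed by the $m$th power of Frobenius, and $|\End S|=q^{f_S}$. The generating series that we wish to compute is
\begin{equation}\label{eq:target}
\prod_S\frac1{1-x^{\br(S)}}=\exp\Big(\sum_{m\ge1}\frac{A_m}m\Big).
\end{equation}

Euler's identity gives
\[ \sum_{n\ge0}\frac{(-1)^nQ^{\binom n2}}{|GL_n(\F_Q)|}z^n=\sum_{n\ge0}\frac{z^n}{(1-Q)\cdots(1-Q^n)}=\exp\Big(\sum_{i\ge1}\frac{z^i}{i(1-Q^i)}\Big). \]
Combining it with \eqref{eq:eps} and Proposition \ref{prop:cancel}, we get
\[ \log\Omega_\sG=\sum_S\sum_{i\ge1}\frac{x^{i\br(S)}}{i(1-q^{if_S})}=\sum_{m\ge1}\frac{A_m}{m(1-q^m)}. \]
Apply this to $C\otimes\F_{q^j}$ and then apply $\psi_j$. The $i$th substitution for $\tau^j$, followed by $\psi_j$, is $\psi_{ij}$. Therefore
\[ \log\psi_j\big(\Omega_{\sG^{(j)}}\big)=\sum_{i\ge1}\frac{A_{ij}}{i(1-q^{ij})}. \]
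Multiply by $-\gamma_j$ and sum over $j$. Since $\sum_{j\mid m}j\gamma_j=q^m-1$, the result is $\sum_mA_m/m$. Hence \eqref{eq:product} equals \eqref{eq:target}.
\end{proof}

\section{Automorphisms of stable curves}

\subsection{Traces on the moduli space of sheaves}
Let $\sigma$ be an automorphism of a stable complex curve $C$ of genus $g$, and write $U=U_C(r,d)$.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Choose a finitely generated subring $R\subset\C$ over which $C$, $\sigma$, the normalized components, and the branches at the nodes are all defined. We may assume that all fibres have the same dual graph. By \cite{Lan}, the semistable pure sheaves with a fixed Hilbert polynomial on the fibres of a polarized projective family over $R$ have a projective moduli scheme over $R$. Its geometric points are the S-equivalence classes. We take the polarization $\omega_C$, and let $\mathcal U$ be the open and closed subscheme on which the multirank is $(r,\dots,r)$. It carries an action of $\sigma$, and its complex fibre is $U$.

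By equivariant resolution of singularities, the class of $U$ in the Grothendieck group of varieties with an action of $\langle\sigma\rangle$ is an integer combination of classes of smooth projective varieties. Enlarge $R$ so that this relation spreads out, and reduce at a closed point with residue field $\F_q$. Let $\Fr$ denote Frobenius. Smooth proper base change and purity apply to the smooth projective pieces. They show that $\sigma$ has the same trace on the weight $j$ part of $\sum_i(-1)^iH^i$ for $U$ as for the $l$-adic cohomology of its reduction. Likewise, the characteristic polynomial of $\sigma^{m_v}$ on $H^1(X_w)$ is unchanged by reduction.

For $N\ge1$, the map $\sigma\Fr^N$ is the Frobenius of a twisted form of the reduced curve over $\F_{q^N}$; see \cite[\S3]{DL}. The decorated graph of this form is $\sG_N=(G,\tau,\phi,P_N,q^N)$, where
\[ P_{N,v}(T)=\det\big(1-T\sigma^{m_v}\Fr^{Nm_v}\mid H^1(X_w)\big). \]
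By Theorem \ref{thm:count}, the number of fixed points of $\sigma\Fr^N$ on $\mathcal U(\overline\F_q)$ is $U_{\sG_N}(r,\dots,r)$. The Grothendieck--Lefschetz formula gives
\begin{equation}\label{eq:lef}
\sum_i(-1)^i\Tr\big(\sigma\Fr^N\mid H^i(\mathcal U\otimes\overline\F_q)\big)=U_{\sG_N}(r,\dots,r)\qquad(N\ge1).
\end{equation}

Consider the ring of sequences $N\mapsto\sum_\alpha c_\alpha\alpha^N$, where the sum is finite, $c_\alpha\in\overline\Q_l$, and each $\alpha$ is a $q$-Weil number of some weight $\operatorname{wt}(\alpha)\in\Z$. The sequences $\alpha^N$ are linearly independent. Hence
\[ \sum_\alpha c_\alpha\alpha^N\longmapsto\sum_\alpha c_\alpha t^{\operatorname{wt}(\alpha)} \]
is a well-defined ring homomorphism. It sends $q^N$ to $t^2$. Since $\sigma$ and $\Fr$ commute, the left side of \eqref{eq:lef} and the coefficients of $P_{N,v}$ belong to this ring. Their images are the left side of Theorem \ref{thm:trace} and the coefficients of $P_v$. By Lemma \ref{lem:rational}, multiplying \eqref{eq:lef} by a fixed nonzero polynomial in $q^N$ makes it a polynomial identity among these sequences. Apply the homomorphism, and divide by the same polynomial in $t^2$.
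\end{proof}

The Lefschetz number of an automorphism of finite order equals the Euler characteristic of its fixed locus. Setting $t=1$, we obtain
\begin{equation}\label{eq:fixed}
\chi(U^\sigma)=U_\sG(r,\dots,r)\big|_{t=1}.
\end{equation}
The next lemma explains why only covers of $\mathbb P^1$ appear in Theorem \ref{thm:main}. Its proof is an equivariant version of an argument of Beauville \cite{Bea}.

\begin{lem}\label{lem:vanish}
If $X_w/\langle\sigma^{m_v}\rangle$ has positive genus for some $v$ and $w\in v$, then $\chi(U^\sigma)=0$.
\end{lem}

\begin{proof}
Let $X$ be the normalization of $C$, and let $p$ be a prime dividing neither $r$ nor the order of $\sigma$. By hypothesis, $H^1(X;\Z/p)$ contains a $\sigma$-invariant class which is nonzero on $X_w$. The pullback $H^1(C;\Z/p)\to H^1(X;\Z/p)$ is surjective, and by averaging it is also surjective on invariants. So there is a $\sigma$-invariant line bundle class $L$ of order $p$ on $C$ whose pullback to $X_w$ is nontrivial.

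Tensoring with $L$ preserves polystability and defines an action of $\Z/p$ on $U^\sigma$. A fixed point would be a polystable sheaf $F$ with $F\otimes L\cong F$. Pull back to $X_w$, divide by torsion and take determinants. This shows that $L^{\otimes r}$ is trivial on $X_w$, a contradiction. So the action is free and $p$ divides $\chi(U^\sigma)$. This holds for infinitely many $p$.
\end{proof}

\subsection{The sum over graphs}\label{sec:sum}
We use the orbifold Euler characteristic of Deligne--Mumford stacks. It is additive over stratifications, and a proper \'etale map of constant degree multiplies it by that degree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The fibre of $\Ubar_g(r,d)\to\Mbar_g$ over $[C]$ has Euler characteristic
\[ \frac1{|\Aut C|}\sum_{\sigma\in\Aut C}\chi\big(U_C(r,d)^\sigma\big). \]
Therefore $\chi(\Ubar_g(r,d))$ is the integral of $\chi(U_C(r,d)^\sigma)$ over the stack of pairs $(C,\sigma)$, taken with respect to the orbifold Euler characteristic.

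Stratify this stack by the dual graph $G$ of $C$. Choosing an identification of the dual graph with $G$ gives a cover of degree $|\Aut(G)|$. The cover splits according to the automorphism $\tau\in\Aut(G)$ induced by $\sigma$.

Fix $\tau$, and choose a vertex $w$ in each orbit $v$. For $0\le i<m_v$, the map $\sigma^i$ identifies $X_w$ and its marked points with $X_{\tau^iw}$ and its marked points. So $(C,\sigma)$ is equivalent to the following data for each $v$:
\begin{itemize}
\item a smooth stable pointed curve $X_w$, whose marked points are labelled by the half-edges at $w$;
\item an automorphism $\rho=\sigma^{m_v}$ of $X_w$ which permutes the marked points by $\tau^{m_v}$.
\end{itemize}
The data at different orbits are independent, apart from the condition that $C$ has genus $g$. By Lemma \ref{lem:vanish}, we may restrict to the open and closed locus where every $X_w/\langle\rho\rangle$ has genus $0$.

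Let $n$ be the order of $\rho$, and let $\nu$ list the sizes of the unmarked orbits of $\rho$ which have fewer than $n$ points. The marked orbits have sizes $\lambda_i$. The map $X_w\to\mathbb P^1$ is then a connected $\Z/n$-cover, unramified outside $\ell$ points whose fibres have sizes $\kappa_1,\dots,\kappa_\ell$. Its genus is $h_v$ by Riemann--Hurwitz, so $b_v=(n,\nu)$ is a branch datum.

Ordering the unmarked orbits of each size gives a cover of degree $|\Aut\nu|$ of the stack of such $(X_w,\rho)$. This cover maps to $M_{0,\ell}$. By Riemann's existence theorem, there are $\Epi(b_v)$ cyclic covers over each point of $M_{0,\ell}$, each with automorphism group $\Z/n$. The marked points of the $i$th cycle are determined by the position of one of them, for which there are $\lambda_i$ choices. So the map to $M_{0,\ell}$ is proper and \'etale of degree $\frac1n\Epi(b_v)\prod_i\lambda_i$. Since $\chi(M_{0,\ell})=(-1)^{\ell-3}(\ell-3)!$, the stack of pairs $(X_w,\rho)$ with branch datum $b_v$ has orbifold Euler characteristic $K(b_v)$.

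In particular, every collection of branch data of total genus $g$ comes from a pair $(C,\sigma)$. Stable curves of genus $g$ have finitely many dual graphs and automorphism groups of bounded order. So there are finitely many triples $(G,\tau,b)$.

Finally, stratifying $X_w$ by the size of the orbit gives an equality of virtual representations of $\Z/n$:
\[ H^0(X_w)-H^1(X_w)+H^2(X_w)=(2-\ell)\,\Q[\Z/n]+\sum_{i=1}^\ell\Q[\Z/\kappa_i]. \]
Hence $\det(1-T\rho\mid H^1(X_w))=\Delta_v(T)$. By \eqref{eq:fixed} and \eqref{eq:u}, the integrand takes the constant value $u_{r,d}(G,\tau,b)$ on the locus with branch data $b$. This locus has orbifold Euler characteristic $\prod_vK(b_v)$, and the theorem follows.
\end{proof}

\subsection{An example in rank two}
To show how the formula is evaluated, take $r=2$, take $d$ odd, and let $G$ have a single vertex. We drop the subscript $v$. Condition (A) now follows from (B). Since $\phi\in\frac12+\Z$, there are no positive types of total rank one. So $U_\sG(2)$ is $1-q$ times the coefficient of $x^2$ in $\Omega_\sG$. For types of length two, the nonzero edge weights are as follows, with $Q=q_e$.
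\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
(c_1,c_2)&(0,0)&(0,1)&(1,0)&(1,1)&(2,0)\\ \hline
\text{not flipped}&1&Q-1&Q(Q-1)(Q+2)&Q(Q-1)^2&Q^2(Q-1)^2\\
\text{flipped}&1&Q+1&Q^2(Q+1)&Q(Q+1)^2&Q^2(Q^2-1)
\end{array}
\]
Let $Y_e$ be the sum of the appropriate row, which is also the total edge weight in length one. Let $Z_e$ be the same sum weighted by $Q^{c_2-c_1}$. Thus
\[ (Y_e,Z_e)=\begin{cases}(Q^4,\ Q^3+Q^2-Q)&\text{if $e$ is not flipped,}\\ (Q^4+2Q^3+2Q^2+2Q+2,\ Q^3+5Q^2+3Q)&\text{if $e$ is flipped.}\end{cases} \]
The types of length one contribute $-\beta(2)\prod_eY_e$. In length two, $\chi(F_1)-\chi(F/F_1)$ runs over the positive odd integers, so these types contribute $\beta(1)^2q^h(q^2-1)^{-1}\prod_eZ_e$. Hence
\begin{equation}\label{eq:rank2}
U_\sG(2)=P(1)\,\frac{P(q)\prod_eY_e-q^hP(1)\prod_eZ_e}{(q-1)(q^2-1)}.
\end{equation}
For a rational curve with one node, \eqref{eq:rank2} equals $q$ if the node is split and $q+2$ otherwise. These are the point counts of the curve itself, as expected in genus one.

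Now put $q=t^2$ and $P(T)=\Delta(tT)$, and write $t=\exp(s)$. Expanding \eqref{eq:K} at $s=0$ gives
\[ t^{-h}\Delta(t)=\frac{n^{\ell-2}}{\prod_i\kappa_i}\big(1+\theta s^2+O(s^4)\big),\qquad
\theta=\frac{2+(\ell-2)n^2-\sum_i\kappa_i^2}{24}. \]
As $t\to1$, the quotient $(Y_e-Z_e)/((q-1)(q^2-1))$ tends to $3m_e^2$ if $e$ is flipped and to $m_e^2$ otherwise. If there are $f$ flipped edge orbits, we conclude that
\[ u_{2,d}(G,\tau,b)=9^{f}\Big(\frac{n^{\ell-2}}{\prod_i\kappa_i}\Big)^2\Big(\theta+\sum_{e\text{ not flipped}}m_e^2+\frac13\sum_{e\text{ flipped}}m_e^2\Big). \]
This formula and \eqref{eq:K} give Table \ref{tab}.

As a check, consider the hyperelliptic involution of a smooth curve of genus two. Here $n=2$ and $\nu=(1^6)$, so the formula gives $16^2/2=128$. The rational cohomology of $U_C(2,1)$ is the tensor product of that of the Jacobian and that of an intersection of two quadrics in $\mathbb P^5$. The Lefschetz numbers of the involution on these factors are $16$ and $8$, whose product is again $128$.

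\begin{thebibliography}{99}

\bibitem{BDS} P. Barik, A. Dey and B. N. Suhas, \emph{Intersection Poincar\'e polynomial for Nagaraj--Seshadri moduli space}, arXiv:1702.06686.

\bibitem{Bea} A. Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. \textbf{97} (1999).

\bibitem{Bho} U. Bhosle, \emph{Generalised parabolic bundles and applications to torsionfree sheaves on nodal curves}, Ark. Mat. \textbf{30} (1992).

\bibitem{BH} G. Bini and J. Harer, \emph{Euler characteristics of moduli spaces of curves}, J. Eur. Math. Soc. \textbf{13} (2011).

\bibitem{Cap} L. Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. \textbf{7} (1994).

\bibitem{Das} S. Das, \emph{Geometry of a semistable degeneration of moduli of vector bundles on curves}, arXiv:2610.08589.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

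\bibitem{DR} U. V. Desale and S. Ramanan, \emph{Poincar\'e polynomials of the variety of stable bundles}, Math. Ann. \textbf{216} (1975).

\bibitem{Fav} M. Fava, \emph{Cohomology of the fine compactified universal Jacobians $\overline J_2$ and $\overline J_{2,1}$}, arXiv:2610.01829.

\bibitem{GK} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. \textbf{110} (1998).

\bibitem{Gor} E. Gorsky, \emph{The equivariant Euler characteristic of moduli spaces of curves}, Adv. Math. \textbf{250} (2014).

\bibitem{HN} G. Harder and M. S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975).

\bibitem{HZ} J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986).

\bibitem{HJ} Y. Huang and R. Jiang, \emph{Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.

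\bibitem{HLY} S. Huh, D. Lim and S.-B. Yoo, \emph{Virtual Poincar\'e polynomial of moduli space of semistable sheaves of rank two on reducible curves}, arXiv:2509.08208.

\bibitem{KS} S. Kannan and T. D. Song, \emph{P\'olya enumeration, wreath product symmetric functions, and moduli spaces of curves}, arXiv:2602.22325.

\bibitem{Lan} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004).

\bibitem{LR} G. Laumon and M. Rapoport, \emph{The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve}, Internat. J. Math. \textbf{7} (1996).

\bibitem{Moz} S. Mozgovoy, \emph{Poincar\'e polynomials of moduli spaces of stable bundles over curves}, arXiv:0711.0634.

\bibitem{MR} S. Mozgovoy and M. Reineke, \emph{On the number of stable quiver representations over finite fields}, arXiv:0708.1259.

\bibitem{Pan} R. Pandharipande, \emph{A compactification over $\overline M_g$ of the universal moduli space of slope-semistable vector bundles}, J. Amer. Math. Soc. \textbf{9} (1996).

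\bibitem{PPSW} R. Pandharipande, D. Petersen, J. Schmitt and S. Wood, \emph{Universal compactified Jacobians: cohomological invariance and boundary combinatorics}, arXiv:2604.18377.

\bibitem{Qui} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978).

\bibitem{Rei} M. Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006), Art. ID 70456.

\bibitem{Ses} C. S. Seshadri, \emph{Fibr\'es vectoriels sur les courbes alg\'ebriques}, Ast\'erisque \textbf{96} (1982).

\bibitem{Woo} S. Wood, \emph{Orbifold Euler characteristics of compactified Jacobians}, arXiv:2402.19368.

\bibitem{Zag} D. Zagier, \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}, Israel Math. Conf. Proc. \textbf{9} (1996).

\end{thebibliography}

\end{document}
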